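\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{{\rm U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
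\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Matrix Drinfeld realization and\\
finite-dimensional representations of the\\
centrally extended $\mathfrak{psl}(2|2)$ Yangian algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yangian of the centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$ is a symmetry of the
AdS/CFT S-matrix. Matsumoto gave it a Drinfeld realization and proved that this is a Hopf algebra.
We prove the PBW theorem for this algebra, determine its center, and classify all of its
finite-dimensional irreducible representations, with no restriction on the central charges.
We also show that each of them is a subquotient of a tensor product of four-dimensional representations.
The main tool is a new Drinfeld realization in which one Cartan current is a $2\times2$ matrix.
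Accordingly, one of the Drinfeld polynomials becomes a matrix polynomial.
\end{abstract}

\tableofcontents

\section{Introduction and main theorem}

Among the basic classical Lie superalgebras, only $\alg{psl}(2|2)$ has a universal central extension
with a three-dimensional center \cite{IK}. We denote this extension by
\begin{equation}
\g=\alg{psl}(2|2)\oplus\CC^3 .
\end{equation}
Beisert found that $\g$ determines the magnon S-matrix of the planar AdS/CFT correspondence up to a phase,
and related this S-matrix to the one-dimensional Hubbard model \cite{B1,B2}.
The finite-dimensional irreducible $\g$-modules were classified by Matsumoto and Molev \cite{MM}.

\medskip

The S-matrix has a larger symmetry, the Yangian of $\g$ \cite{B3}.
A Drinfeld realization for it was proposed by Spill and Torrielli \cite{ST}, and an RTT realization by
Beisert and de Leeuw \cite{BdL}. Our starting point is the work of Matsumoto \cite{M}, who defined a
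Drinfeld realization $\Y=\Y_D(\g)$ for the Dynkin diagram O-$\otimes$-O and proved that it is a Hopf algebra.
A PBW theorem is announced in \cite{M} without proof. Lin and Zhang \cite{LZ} have since proved one for the
Yangian of $D(2,1;\alpha)$, but they exclude the degenerate values of $\alpha$ which give $\g$.
Particular representations of the Yangian of $\g$ have been studied, for instance in \cite{B3,AdLT}.
We know of no classification.

\medskip

For the Yangian of $\alg{gl}(m|n)$, the finite-dimensional irreducible modules were classified by
Zhang \cite{Z}. The odd reflections of Molev \cite{Mo} and Lu \cite{Lu} extend the result to all Dynkin diagrams.
The orthosymplectic case was recently completed by Huang and Lu \cite{HL}, following Molev and Ragoucy.
All these results begin with a highest vector, and for $\Y$ this first step fails.
The central element $P_0^+$ is an iterated bracket of the raising generators.
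Hence a module on which $P_0^+$ is a nonzero scalar has no highest vector, and this includes the generic magnon.

\medskip

To overcome this, we use only the weights of the Cartan subalgebra of $\alg{sl}(2)\oplus\alg{sl}(2)\subset\g$.
The whole center then has weight zero. There are two simple roots, an even one and an odd one of multiplicity two.
We construct a Drinfeld realization $\Y_M(\g)$ for this root system (Definition \ref{def:M}).
Its Cartan currents are a series $h(u)$ and a $2\times2$ matrix of series $H(u)$.
It has an irreducible highest weight module $L(\lambda,\Lambda)$ for each pair of eigenvalues
\begin{equation}\label{hw}
\lambda(u)\in1+u^{-1}\CC[[u^{-1}]],\qquad \Lambda(u)\in1+u^{-1}{\rm Mat}_2(\CC)[[u^{-1}]] .
\end{equation}
Modules are $\ZZ_2$-graded and are considered up to a change of parity. Our results are as follows.

\begin{mthm}
\begin{enumerate}
\item[\rm(1)] The associated graded algebra of $\Y$ is $\U(\g[t])$.
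The extended Serre relations of \cite{M} only name the elements $P_r^\pm$.
Their consistency, and the centrality of $P^\pm_r$, follow from the other relations.
\item[\rm(2)] The Yangian $\Y$ is isomorphic to $\Y_M(\g)$. Put $Z(u)=(\det H(u))^{-1/2}H(u)$.
The center of $\Y$ is the polynomial algebra in the coefficients of $u^{-1},u^{-2},\dots$ in
$Z_{11}(u)$, $Z_{12}(u)$, $Z_{21}(u)$, and $\Delta(Z_{ab}(u))=\sum_cZ_{ac}(u)\ot Z_{cb}(u)$.
\item[\rm(3)] Every finite-dimensional irreducible $\Y$-module is isomorphic to exactly one $L(\lambda,\Lambda)$.
The module $L(\lambda,\Lambda)$ is finite-dimensional if and only if there are monic polynomials $Q(u)$, $S(u)$ such that
\begin{equation}\label{crit}
\lambda(u)=\frac{Q(u+\hf)}{Q(u-\hf)},\qquad
\det\Lambda(u)=\frac{Q(u-1)\,S(u-1)}{Q(u)\,S(u)},
\end{equation}
and both $S(u)\Lambda(u)$ and $S(u)\det\Lambda(u)$ are polynomial in $u$.
\item[\rm(4)] For an idempotent $\pi\in{\rm Mat}_2(\CC)$ of rank one and $c\in\CC$, the module
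$V(\pi,c)=L\bigl(1,1-\frac{\pi}{u-c}\bigr)$ has dimension four.
Every finite-dimensional irreducible $\Y$-module is a subquotient of a tensor product of such modules.
\end{enumerate}
\end{mthm}

We quote two results about Yangians: Matsumoto's Hopf algebra structure (Theorem \ref{thm:Mat}),
and the classification for $\Y(\alg{sl}(2))$ (Theorem \ref{thm:sl2}).
We also borrow several ideas. Deducing the PBW theorem from the coproduct is the approach of
Levendorskii \cite{L2}, which is suggested in \cite{M}.
Building a Drinfeld realization from relations of low degree goes back to \cite{L1}, and we use half Casimir
elements as Guay, Nakajima and Wendlandt do \cite{GNW}.
Proposition \ref{prop:odd} is a matrix version of the odd reflections of \cite{Mo,Lu}.
As in \cite{HL}, finite-dimensionality is deduced from the local nilpotency of even root vectors, tested
before and after an odd reflection.

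\medskip

The sections are arranged as follows.
Section \ref{sec:g} recalls $\g$ and $\Y$, and Section \ref{sec:pbw} proves part (1).
Section \ref{sec:M} constructs the realization $\Y_M(\g)$.
Section \ref{sec:fd} proves part (3).
Section \ref{sec:tens} determines the center and proves part (4).
Appendix \ref{app} derives a presentation in the generators of Drinfeld's first realization.

\section{The centrally extended $\alg{psl}(2|2)$ and its Yangian}\label{sec:g}

We keep the conventions of \cite{M}. Brackets, anticommutators and tensor products are graded.
In particular, $\{x,y\}=xy+(-1)^{p(x)p(y)}yx$.

Let $E_{ij}$ be the standard basis of $\alg{gl}(2|2)$, with $p(1)=p(2)=0$ and $p(3)=p(4)=1$.
Then $\g=\alg{sl}(2|2)\oplus\CC P_0^+\oplus\CC P_0^-$, where $P_0^\pm$ are central and the only modified brackets are
\begin{equation}
[E_{31},E_{42}]=-[E_{32},E_{41}]=P_0^+,\qquad [E_{13},E_{24}]=-[E_{23},E_{14}]=-P_0^- .
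\end{equation}
The Chevalley generators are
\begin{equation}
(x^+_{1,0},x^+_{2,0},x^+_{3,0})=(E_{21},-E_{32},-E_{43}),\qquad
(x^-_{1,0},x^-_{2,0},x^-_{3,0})=(E_{12},E_{23},E_{34}),
\end{equation}
and $h_{i,0}=[x^+_{i,0},x^-_{i,0}]$. The center $\z$ is spanned by $P_0^\pm$ and
$C_0=-\hf h_{1,0}-h_{2,0}-\hf h_{3,0}$.
Since $\g$ is perfect and $\g/\z$ is simple, \emph{every proper ideal of $\g$ lies in $\z$}.

Put $\ag=\CC h_{1,0}\oplus\CC h_{3,0}$. From now on, weights are taken with respect to $\ag$.
Define $\ve,\delta\in\ag^*$ by $\ve(h_{1,0})=1$, $\delta(h_{3,0})=-1$ and $\ve(h_{3,0})=\delta(h_{1,0})=0$.
Then $E_{ij}$ has weight $w_i-w_j$, where $(w_1,w_2,w_3,w_4)=(-\ve,\ve,-\delta,\delta)$.
The zero weight space of $\g$ is $\ag\oplus\z$. The roots $\pm2\ve,\pm2\delta$ have multiplicity one,
and the roots $\pm\ve\pm\delta$ have multiplicity two.

The supertrace gives an invariant form on $\g$ with kernel $\z$.
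For $\beta\in\ag^*$, define $h_\beta\in\ag$ by $(h_\beta,h)=\beta(h)$ for all $h\in\ag$.
For $y=E_{ij}$ with $i\ne j$, let $\beta_y$ be its weight and put $y^*=(-1)^{p(i)}E_{ji}$, so that $(y,y^*)=1$.

\begin{defin}[{\cite[Main Theorem]{M}}]\label{def:Y}
Let $(a_{ij})$ be the symmetric matrix with $a_{11}=-a_{33}=2$, $a_{23}=-a_{12}=1$ and $a_{22}=a_{13}=0$.
The Yangian $\Y$ has generators $h_{i,r}$, $x^\pm_{i,r}$ and central generators $P_r^\pm$, where $i=1,2,3$ and $r\ge0$.
Only the $x^\pm_{2,r}$ are odd. The relations are
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad
[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\label{Y1}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\hf a_{ij}\{h_{i,r},x^\pm_{j,s}\},\label{Y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\hf a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\label{Y3}\\
[x^\pm_{1,r},x^\pm_{3,s}]=[x^\pm_{2,r},x^\pm_{2,s}]=0,\label{Y4}\\
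[x^\pm_{j,r},[x^\pm_{j,s},x^\pm_{2,m}]]+[x^\pm_{j,s},[x^\pm_{j,r},x^\pm_{2,m}]]=0\qquad(j=1,3),\label{Y5}\\
[[x^\pm_{1,r},x^\pm_{2,0}],[x^\pm_{3,s},x^\pm_{2,0}]]=P^\pm_{r+s}.\label{Y6}
\end{gather}
\end{defin}

We give degree $r$ to $h_{i,r},x^\pm_{i,r},P^\pm_r$. This defines a filtration $\Y_0\subset\Y_1\subset\cdots$.
The elements $\tilde h_{i,1}=h_{i,1}-\hf h_{i,0}^2$ satisfy
\begin{equation}\label{raise0}
[\tilde h_{i,1},x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r+1},
\end{equation}
so that $C_1=-\hf\tilde h_{1,1}-\tilde h_{2,1}-\hf\tilde h_{3,1}$ is central.
We extend $h_{i,0}\mapsto\tilde h_{i,1}$ ($i=1,3$) to a linear map $h\mapsto\tilde h$ on $\ag$.

\begin{thm}[{\cite[Main Theorem and Section 3.2]{M}}]\label{thm:Mat}
The Yangian $\Y$ is a Hopf superalgebra in which the generators of degree zero are primitive.
With the notation $\di y=\Delta(y)-y\ot1-1\ot y$, one has
\begin{gather}
\di\tilde h=-\sum_{y=E_{ij},\ i>j}\beta_y(h)\,y^*\ot y\qquad(h\in\ag),\label{cop1}\\
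\di P_1^+=-2C_0\ot P_0^+,\qquad \di P_1^-=-2P_0^-\ot C_0,\qquad \di C_1=P_0^-\ot P_0^+ .\label{cop2}
\end{gather}
Moreover, $\Y$ has an involutive automorphism $\rho$ which exchanges $h_{1,0}$ and $h_{3,0}$ and satisfies
$\Delta\circ\rho=(\rho\ot\rho)\circ\Delta^{\rm op}$.
\end{thm}

We need two further symmetries, both visible in \eqref{Y1}--\eqref{Y6}.
Let $X_r$ stand for any of $h_{i,r},x^\pm_{i,r},P^\pm_r$.
There are a derivation $d$ and a graded anti-automorphism $\theta$ of $\Y$ with
\begin{equation}
d(X_r)=rX_{r-1},\qquad \theta(X_r)=(-1)^{r+1}X_r .
\end{equation}

\section{Poincar\'e--Birkhoff--Witt theorem}\label{sec:pbw}

Let $\Y^\flat$ be the algebra with generators $h_{i,r},x^\pm_{i,r}$ and relations \eqref{Y1}--\eqref{Y5} only.

\begin{thm}\label{thm:pbw}
There is an isomorphism $\U(\g[t])\to\gr\Y$ which sends $x^\pm_{i,0}t^r$, $h_{i,0}t^r$, $P_0^\pm t^r$ to the symbols of
$x^\pm_{i,r}$, $h_{i,r}$, $P^\pm_r$. The natural map $\Y^\flat\to\Y$ is an isomorphism.
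\end{thm}

We first treat the classical limit. Let $\alg l$ be the Lie superalgebra defined by \eqref{Y1}--\eqref{Y5},
with the right hand sides of \eqref{Y2} and \eqref{Y3} replaced by zero.

\begin{lem}\label{lem:l}
The natural surjection $\alg l\to\g[t]$ is an isomorphism.
\end{lem}

\begin{proof}
We have $\alg l=\alg l^-+\alg l^0+\alg l^+$, where $\alg l^0$ is spanned by the $h_{i,r}$ and $\alg l^\pm$ is generated by the $x^\pm_{i,r}$.
As $\dim\g=17$, it suffices to show that $\alg l^\pm$ has dimension at most $7$ in each degree.
Fix the sign and write $x_i(r)=x^\pm_{i,r}$. Let $j\in\{1,3\}$. Omitted arguments are arbitrary.

The bracket of two generators depends on their degrees only through the sum.
Hence $[x_j,x_j]=0$, and by \eqref{Y5} the element $y_j(r+s)=[x_j(r),x_2(s)]$ commutes with $x_j$.
Since $[x_1,x_3]=0$, the element
\[
w(r+s)=[x_1(r),y_3(s)]=[x_3(r),y_1(s)]
\]
is well defined and commutes with $x_1$ and $x_3$.

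The expression $[x_2(p),[x_2(q),x_j(s)]]$ depends only on $(p,q+s)$ and is skew in $p,q$.
It therefore depends only on $p+q+s$, and so it vanishes. Thus $[x_2,y_j]=0$.
Applying $\ad x_1(r)$ to $[x_2(p),y_3(q)]=0$, we get
\[
[y_1(p+r),y_3(q)]=-[x_2(p),w(q+r)] .
\]
So both sides depend only on $n=p+q+r$, and we call them $c(n)$.
Applying $\ad x_1(0)$ to the case $r=0$ gives $[y_1,w]=0$. Symmetrically, $[y_3,w]=0$.
It follows that $c=[y_1,y_3]$ commutes with $x_1,x_2,x_3$.
The span of the seven families $x_1,x_2,x_3,y_1,y_3,w,c$ is thus stable under all $\ad x_i(r)$, and equals $\alg l^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pbw}]
Lemma \ref{lem:l} gives surjections $\U(\g[t])\to\gr\Y^\flat\to\gr\Y$.
We must show that the composite $\varphi$ is injective.

By \eqref{raise0}, \eqref{cop1} and induction, $\di x^\pm_{i,r}$ has degree less than $r$.
Hence $\gr\Y$ is a bialgebra and $\varphi$ is a map of bialgebras.
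A nonzero element of $\ker\varphi$ of least order in $\U(\g[t])$ is primitive.
So it suffices to prove that the graded ideal $I=\g[t]\cap\ker\varphi$ is zero.

The derivation $d$ shows that $I$ is stable under $d/dt$. If $I\neq0$, then $I\cap\g\ne0$, and hence $I\cap\z\neq0$.
Also $I$ is homogeneous for the $\ZZ$-grading of $\Y$ in which $x^\pm_{2,r}$ has degree $\pm1$, $P^\pm_r$ has degree $\pm2$,
and the other generators have degree $0$. Thus $I$ contains one of $C_0,P_0^+,P_0^-$.

To exclude this, let $m_{ij}$ be the matrix units of $\CC^{2|2}$. Substitution in \eqref{Y1}--\eqref{Y6} shows that
\begin{align*}
x^+_{1,r}&\mapsto\delta_{r0}m_{21},&x^+_{2,r}&\mapsto(-\hf)^rm_{32}+2(\hf)^rm_{14},&x^+_{3,r}&\mapsto-\delta_{r0}m_{43},\\
x^-_{1,r}&\mapsto\delta_{r0}m_{12},&x^-_{2,r}&\mapsto(-\hf)^rm_{23}+(\hf)^rm_{41},&x^-_{3,r}&\mapsto\delta_{r0}m_{34}
\end{align*}
defines a representation of $\Y$, with $h_{i,r}=[x^+_{i,r},x^-_{i,0}]$.
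It is a version of the magnon representation of \cite{B3}.
Here $C_0$, $P_0^+$, $P_0^-$ act by $-\frac32$, $-2$, $1$. Hence $I=0$.
\end{proof}

In particular, $\Y_0=\U(\g)$.

\section{Matrix Drinfeld realization of the Yangian $\Y_M(\g)$}\label{sec:M}

We define $\Y_M(\g)$ in Subsection \ref{sub:def}. We obtain its lowest relations from the coproduct in Subsection \ref{sub:one},
and the remaining ones by induction in Subsection \ref{sub:ind}.

\subsection{Definition of the Yangian $\Y_M(\g)$}\label{sub:def}

From now on, the indices $i,j,k,l$ of the new generators lie in $\{0,1,2\}$, and $a,b,c$ lie in $\{1,2\}$.
We call $\{0\}$ and $\{1,2\}$ the \emph{blocks}, and write $i\sim j$ if $i,j$ are in the same block.
We use two systems of simple roots and root vectors. The first is
\begin{equation}\label{sysA}
\begin{gathered}
\beta_0=2\ve,\qquad\beta_1=\beta_2=\delta-\ve,\\
(e_0,e_1,e_2)=(E_{21},E_{13},E_{42}),\qquad(f_0,f_1,f_2)=(E_{12},E_{31},-E_{24}).
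\end{gathered}
\end{equation}
The second is
\begin{equation}\label{sysB}
\begin{gathered}
\bar\beta_0=2\delta,\qquad\bar\beta_1=\bar\beta_2=\ve-\delta,\\
\bar e_0=-E_{43},\qquad\bar f_0=E_{34},\qquad\bar e_a=f_a,\qquad\bar f_a=-e_a .
\end{gathered}
\end{equation}
Everything in this section applies to both systems. Objects attached to the second carry a bar.

Put $\kappa_{ij}=\beta_j(h_{\beta_i})$. Then $\kappa_{00}=2$, $\kappa_{0a}=\kappa_{a0}=-1$, $\kappa_{ab}=0$, and $\bar\kappa_{ij}=-\kappa_{ij}$.
We have $(e_i,f_j)=\delta_{ij}$. Therefore $H_{ij}=[e_i,f_j]$ lies in $\delta_{ij}h_{\beta_i}+\z$, and it vanishes unless $i\sim j$.
For the first system, with $h_*=h_{\beta_1}=\hf(h_{3,0}-h_{1,0})$,
\begin{equation}\label{H0}
H_{00}=h_{1,0},\qquad (H_{ab})=\begin{pmatrix}h_*+C_0&P_0^-\\P_0^+&h_*-C_0\end{pmatrix}.
\end{equation}
For the second, $\bar H_{00}=h_{3,0}$ and $\bar H_{ab}=-H_{ba}$. In each case the five elements form a basis of $\ag\oplus\z$.

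\begin{defin}\label{def:M}
The algebra $\Y_M(\g)$ has generators $e_{i,r}$, $f_{i,r}$, $H_{ij,r}$ with $r\ge0$, where $H_{ij,r}=0$ unless $i\sim j$.
Only $e_{a,r}$ and $f_{a,r}$ are odd. With the convention $H_{ij,-1}=\delta_{ij}$, the relations are
\begin{gather}
[H_{ij,r},H_{kl,s}]=0,\label{M1}\\
[e_{i,r},f_{j,s}]=H_{ij,r+s},\label{M2}\\
[H_{ij,r+1},e_{k,s}]-[H_{ij,r},e_{k,s+1}]=\hf\kappa_{ik}\{H_{ij,r},e_{k,s}\}\qquad(r\ge-1),\label{M3}\\
[e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=\hf\kappa_{ij}\{e_{i,r},e_{j,s}\},\label{M4}\\
[e_{a,r},e_{b,s}]=0,\label{M5}\\
[e_{0,r},[e_{0,s},e_{a,m}]]+[e_{0,s},[e_{0,r},e_{a,m}]]=0,\label{M6}
\end{gather}
together with \eqref{M3}--\eqref{M6} for $f$ in place of $e$ and $-\kappa$ in place of $\kappa$.
\end{defin}

We use the series $H_{ij}(u)=\sum_{r\ge-1}H_{ij,r}u^{-r-1}$, and put $h(u)=H_{00}(u)$ and $H(u)=(H_{ab}(u))$.
For a polynomial $p=\sum p_rz^r$ we write $e_k(p)=\sum p_re_{k,r}$, and similarly $f_k(p)$. Let
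\[
\gamma_{ik}(u)=\frac{u+\kappa_{ik}/2}{u-\kappa_{ik}/2}.
\]
Multiplying \eqref{M3} by $u^{-r-1}$ and summing, we see that it is equivalent to the first of the relations
\begin{equation}\label{exch}
\begin{aligned}
H_{ij}(u)\,e_k(p)&=e_k\bigl(p\,\gamma_{ik}(u-z)\bigr)\,H_{ij}(u),\\
H_{ij}(u)\,f_k(p)&=f_k\bigl(p\,\gamma_{ik}(u-z)^{-1}\bigr)\,H_{ij}(u).
\end{aligned}
\end{equation}
Its counterpart for $f$ is equivalent to the second. Rational functions of $u$ are expanded in $u^{-1}$.

\begin{thm}\label{thm:iso}
For each of the systems \eqref{sysA} and \eqref{sysB}, the elements \eqref{higher} below define an isomorphism $\Y_M(\g)\to\Y$.
Let $\Y^+,\Y^0,\Y^-$ be the subalgebras generated by the $e_{i,r}$, the $H_{ij,r}$ and the $f_{i,r}$ respectively.
Then multiplication $\Y^-\ot\Y^0\ot\Y^+\to\Y$ is bijective, and $\Y^0$ is the polynomial algebra in the $H_{ij,r}$ with $i\sim j$, $r\geq0$.
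\end{thm}

\subsection{Relations of low degree}\label{sub:one}

Consider the space
\[
\Lc=\{\,y\in\Y_1\mid\theta(y)=y,\ \di y\in\g\ot\g\,\}.
\]
It is stable under $\ad\g$, and $\di[y,x]=[\di y,\Delta x]$ for $x\in\g$.
It contains $\tilde h$, $C_1$, $P_1^\pm$, and the span $\Sc$ of all $\{x,x'\}$ with $x,x'\in\g$.
The next lemma reduces identities in $\Lc$ to identities in $\g\ot\g$.

\begin{lem}\label{lem:inj}
The map $\di:\Lc\to\g\ot\g$ is injective. If $y\in\Lc$ and $\di y\in\z\ot\z$, then $y$ is a linear combination of
$C_1$, $P_1^\pm$ and products of two elements of $\z$. In particular, such a $y$ is central.
\end{lem}

\begin{proof}
For $y\in\Lc$, the class of $y$ in $\Y_1/\Y_0$ is primitive. By Theorem \ref{thm:pbw} it equals $\sigma(y)t$ with $\sigma(y)\in\g$.
The map $\sigma$ is $\g$-equivariant. It is onto, because its image is an ideal containing $\ag$.

We have $\hf\di\{x,x'\}=x\ot x'+(-1)^{p(x)p(x')}x'\ot x$, so $\di$ maps $\Sc$ bijectively onto the supersymmetric tensors.
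If $\sigma(y)=0$, then $y\in\U(\g)$ and $\di y$ is supersymmetric, so that $y\in\Sc+\g$.
Since $\theta=-1$ on $\g$, we get $\ker\sigma=\Sc$.

The skew part of $\di y$ therefore depends only on $\sigma(y)$, and defines an equivariant map $\g\to\bigwedge^2\g$.
By \eqref{cop2} this map sends $\z$ bijectively to $\bigwedge^2\z$. Its kernel is an ideal, so it is injective.
Hence $\di$ is injective on $\Lc$. Finally, the images under $\di$ of the listed central elements span $\z\ot\z$.
\end{proof}

Fix one of the two systems, and let $\Omega=\sum y^*\ot y$, summed over the six matrix generators $y$ of positive weight. Then
\begin{equation}\label{cas}
[\Omega,\Delta e_i]=-\sum_jH_{ij}\ot e_j,\qquad[\Omega,\Delta f_i]=\sum_jf_j\ot H_{ji}.
\end{equation}
Indeed, consider the component of $[\Omega,\Delta e_i]$ whose second factor has weight $\nu>0$.
If $\nu\ne\beta_i$, both factors have nonzero weight. As $\beta_i$ is simple, this component agrees with that for the full
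Casimir tensor of $\alg{psl}(2|2)$, and so vanishes. For $\nu=\beta_i$ it is $\sum_{j\sim i}[f_j\ot e_j,e_i\ot1]$.
The second identity follows in the same way.

For $h\in\ag$ define
\begin{equation}\label{T}
T_h=\tilde h+\hf\sum_y\beta_y(h)\{y^*,y\}\ \in\Lc .
\end{equation}
The sum is over those $y$ in \eqref{cop1} which are negative for the chosen system.
These are $E_{32},E_{31}$ for \eqref{sysA}, and $E_{32},E_{42}$ for \eqref{sysB}.
The added terms reverse the corresponding summands of \eqref{cop1}, so that
\begin{equation}\label{dT}
\di T_h=[h\ot1,\Omega]=-[1\ot h,\Omega].
\end{equation}

\begin{lem}\label{lem:one}
There are $e_{i,1},f_{i,1}\in\Lc$ such that, for all $h,h'\in\ag$,
\begin{gather}
[T_h,e_i]=\beta_i(h)e_{i,1},\qquad[T_h,f_i]=-\beta_i(h)f_{i,1},\label{o1}\\
[e_{i,1},f_j]-\delta_{ij}T_{h_{\beta_i}}-\hf\textstyle\sum_kH_{ik}H_{kj}\ \text{ is central},\label{o2}\\
[e_{i,1},e_j]-[e_i,e_{j,1}]=\hf\kappa_{ij}\{e_i,e_j\},\qquad[e_{a,1},e_b]=0,\label{o3}\\
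[f_{i,1},f_j]-[f_i,f_{j,1}]=-\hf\kappa_{ij}\{f_i,f_j\},\qquad[f_{a,1},f_b]=0,\label{o4}\\
[T_h,h']=[T_h,T_{h'}]=0.\label{o5}
\end{gather}
Moreover, $T_{h_*}$ is the same element for both systems.
\end{lem}

\begin{proof}
By \eqref{cas}, \eqref{dT} and the Jacobi identity,
\[
\di[T_h,e_i]=\beta_i(h)[e_i\ot1,\Omega],\qquad\di[T_h,f_i]=\beta_i(h)[1\ot f_i,\Omega].
\]
Lemma \ref{lem:inj} gives \eqref{o1}, with $\di e_{i,1}=[e_i\ot1,\Omega]$ and $\di f_{i,1}=-[1\ot f_i,\Omega]$.
Using \eqref{cas} once more, we find
\begin{align*}
\di[e_{i,1},f_j]&=\textstyle\sum_kH_{ik}\ot H_{kj}+[H_{ij}\ot1,\Omega],\\
\di[e_{i,1},e_j]&=\kappa_{ij}\,e_i\ot e_j+[[e_i,e_j]\ot1,\Omega],\\
\di[f_{i,1},f_j]&=-\kappa_{ij}\,f_j\ot f_i-[1\ot[f_i,f_j],\Omega].
\end{align*}
By the last two lines, \eqref{o3} and \eqref{o4} hold after applying $\di$, and hence they hold.
By the first line, $\di$ sends the element in \eqref{o2} to $\hf\sum_k(H_{ik}\ot H_{kj}-H_{kj}\ot H_{ik})$.
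This is an entry of a matrix commutator. The scalar part $\delta_{ij}h_{\beta_i}$ of each block drops out, so the entry lies in $\z\ot\z$.
This proves \eqref{o2}.

Clearly $T_h$ has weight zero. Let $T^\circ_h$ be given by \eqref{T} with the summand $y=E_{32}$ only.
Choose $0\ne h''\in\ag$ commuting with $E_{32}$.
By \eqref{raise0}, $T^\circ_{h''}=\tilde h''$ commutes with $E_{32}$ and $E_{23}$, and therefore with every $T_h^\circ$.
As $\dim\ag=2$, all the $T^\circ_h$ commute.
Next, $h_*$ commutes with $E_{31}$ and $E_{42}$, so $T_{h_*}=T^\circ_{h_*}$ for both systems.
By \eqref{o1} this element commutes with $e_a$ and $f_a$, and hence with $T_h-T_h^\circ$.
So it commutes with every $T_h$, and \eqref{o5} follows from $\dim\ag=2$ again.
\end{proof}

\subsection{Relations of higher degree}\label{sub:ind}

Choose $h\in\ag$ with $\beta_i(h)=1$, and put
\begin{equation}\label{higher}
e_{i,r}=(\ad T_h)^re_i,\qquad f_{i,r}=(-\ad T_h)^rf_i,\qquad H_{ij,r}=[e_{i,r},f_j].
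\end{equation}
By \eqref{o1} and \eqref{o5} we have, for every $h\in\ag$,
\begin{equation}\label{raise}
[T_h,e_{i,r}]=\beta_i(h)e_{i,r+1},\qquad[T_h,f_{i,r}]=-\beta_i(h)f_{i,r+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
In Steps 1--4 we verify the relations, using only the relations of $\g$ and Lemma \ref{lem:one}.
The arguments for $f$ are the same as those for $e$.

\medskip\noindent{\bf Step 1: different blocks.}
Let $i\sim j\not\sim k$. The roots $\beta_i,\beta_k$ are independent, so \eqref{raise} lets us raise either degree separately.
Starting from degree zero, we obtain $[e_{i,r},f_{k,s}]=0$, and \eqref{M4} for the pair $(i,k)$.
Bracketing the latter with $f_j$ gives \eqref{M3} for $r\ge0$. The case $r=-1$ holds by weights.
So the first line of \eqref{exch} holds for these indices.
Likewise the second line holds with $H_{ij,r}$ replaced by $H'_{ij,r}=[e_i,f_{j,r}]$.

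\medskip\noindent{\bf Step 2: the relation \eqref{M2}.}
For $i\sim j$, define a linear map $B_{ij}:\CC[z,w]\to\Y$ by $z^rw^s\mapsto[e_{i,r},f_{j,s}]$. Then
\begin{equation}\label{TB}
[T_h,B_{ij}(p)]=\beta_i(h)B_{ij}((z-w)p).
\end{equation}
We prove by induction on $n$ that $B_{ij}((z-w)p)=0$ for all $i\sim j$ and $\deg p<n$.
Since $T_h$ commutes with $B_{ij}(1)$, we have $B_{ij}(z)=B_{ij}(w)$.
This element commutes with $T_h$ by \eqref{o2} and \eqref{o5}. So the claim holds for $n=2$.

Assume it for some $n\ge2$. Then $B_{ij}(z^rw^s)=H_{ij,r+s}$ for $r+s\le n$.
By \eqref{TB}, the element $D_{ij}=B_{ij}((z-w)z^rw^s)$ is the same for all $r+s=n$. We must show that it is zero.
Let $k\sim l$ lie in the other block, and write $\kappa=\kappa_{ik}\ne0$ and $\gamma=\gamma_{ik}$. By \eqref{o2} and \eqref{TB},
\begin{equation}\label{D1}
[H_{kl,1},H_{ij,n}]=\kappa\,\delta_{kl}D_{ij}.
\end{equation}
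On the other hand, $H'_{ij,r}=H_{ij,r}$ for $r\le n$. So Step 1 gives, modulo $u^{-n-2}$,
\[
[H_{ij}(u),B_{kl}(z)]\equiv B_{kl}\Bigl(z\,\frac{\gamma(u-z)}{\gamma(u-w)}-z\Bigr)H_{ij}(u)
=B_{kl}\Bigl(\frac{\kappa\,z\,(z-w)}{(u-z-\frac\kappa2)(u-w+\frac\kappa2)}\Bigr)H_{ij}(u).
\]
In the last fraction, the coefficient of $u^{-m-1}$ is $\kappa(z-w)$ times a polynomial of degree $m$ whose top part is a sum of $m$ monomials.
It is killed by $B_{kl}$ if $m<n$. For $m=n$ we obtain
\begin{equation}\label{D2}
[H_{ij,n},H_{kl,1}]=n\kappa\,\delta_{ij}D_{kl}.
\end{equation}
By \eqref{D1} and \eqref{D2}, $\delta_{kl}D_{ij}=-n\,\delta_{ij}D_{kl}$.
Exchanging the blocks gives $\delta_{ij}D_{kl}=-n\,\delta_{kl}D_{ij}$.
Taking $k=l$, we get $(n^2-1)D_{ij}=0$. This completes the induction.

Thus \eqref{M2} holds, $H'_{ij,r}=H_{ij,r}$, and every $H_{ij,r}$ commutes with every $T_h$.

\medskip\noindent{\bf Step 3: the relations \eqref{M4}, \eqref{M5} within a block.}
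For either relation, let $\Phi:\CC[z_1,z_2]\to\Y$ send $z_1^rz_2^s$ to the difference of its two sides.
Take $k$ in the other block. By \eqref{exch}, conjugation by $H_{kk}(u)$ sends $\Phi(p)$ to $\Phi(p\,\gamma(u-z_1)\gamma(u-z_2))$.
The coefficient of $u^{-m-1}$ in $\log\gamma(u-z)$ is $\kappa z^m$ plus lower powers of $z$.
Hence $\ker\Phi$ is stable under multiplication by all symmetric polynomials.

For \eqref{M4} with $i=j=0$, the map $\Phi$ kills $1$ by \eqref{o3}, and it kills all skew polynomials by symmetry. So $\Phi=0$.
For \eqref{M5}, it kills $1$ and $z_1$. These generate $\CC[z_1,z_2]$ over the symmetric polynomials, so again $\Phi=0$.
For the block $\{1,2\}$, relation \eqref{M4} follows from \eqref{M5}.

\medskip\noindent{\bf Step 4: the remaining relations.}
Consider \eqref{M3} within a block. We may assume $s=0$, because $\ad T_h$ raises $s$.
For the block $\{0\}$, let $R(r,s)$ be the difference of its two sides.
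Bracketing \eqref{M4} with $f_0$ gives $R(r,s)+R(s,r)=0$ for $r,s\ge0$.
Also $R(0,r)=0$ by \eqref{o2} and \eqref{raise}. Hence $R(r,0)=0$.
For the block $\{1,2\}$, bracketing $[e_{a,r},e_c]=0$ with $f_b$ gives $[e_c,H_{ab,r}]=-[e_{a,r},H_{cb}]=0$.
The case $r=-1$ holds by weights in both blocks.

So \eqref{exch} holds for all indices. Since $B_{kl}$ kills the multiples of $z-w$, it implies \eqref{M1}.
Finally, \eqref{M6} holds in degree zero because $2\beta_0+\beta_1$ is not a root.
Its left side is symmetric in $r,s$, and $H_{11}(u)$ commutes with $e_a$. So the argument of Step 3 gives \eqref{M6} for $m=0$.
We then raise $m$ by $\ad T_h$ with $\beta_0(h)=0$.

\medskip\noindent{\bf Step 5: bijectivity.}
By \eqref{M2} and \eqref{exch}, $\Y_M(\g)=\Y^-\Y^0\Y^+$.
Let $\alg n$ be the Lie superalgebra with generators $e_{i,r}$ and relations \eqref{M4}--\eqref{M6}, with the right side of \eqref{M4} replaced by zero.
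We argue as in Lemma \ref{lem:l}. The $e_{0,r}$ commute with each other and with $y_{a,r+s}=[e_{0,r},e_{a,s}]$.
The expression $[e_{a,p},[e_{b,q},e_{0,s}]]$ changes sign under $(a,p)\leftrightarrow(b,q)$.
So it depends on the degrees only through their sum, and it is skew in $a,b$. Thus
\[
[e_{a,p},y_{a,q}]=0,\qquad w_{p+q}:=[e_{1,p},y_{2,q}]=-[e_{2,p},y_{1,q}].
\]
The two expressions show that $w_n$ commutes with all $e_{2,r}$ and $e_{1,r}$.
It commutes with $e_{0,r}$ because $2[y_{1,p},y_{2,q}]=(\ad e_{0,0})^2[e_{1,p},e_{2,q}]=0$.
So $\alg n$ is spanned by the six families $e_0,e_1,e_2,y_1,y_2,w$.

Consequently $\Y^+$ is spanned by ordered monomials in lifts of these families, with odd factors not repeated, and similarly for $\Y^-$.
Together with the monomials in the $H_{ij,r}$ we get a spanning set of $\Y_M(\g)$.
The elements \eqref{higher} have symbols $e_it^r$, $f_it^r$, $H_{ij}t^r$.
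Hence the symbols of the images of our spanning set form a PBW basis of $\U(\g[t])$.
By Theorem \ref{thm:pbw} these images are a basis of $\Y$, and all the assertions follow.
\end{proof}

\section{Finite-dimensional irreducible representations}\label{sec:fd}

We identify $\Y$ with $\Y_M(\g)$ for the system \eqref{sysA}, and put $\Gamma=\ZZ_{\ge0}\beta_0+\ZZ_{\ge0}\beta_1$.
A \emph{highest vector} of highest weight $(\lambda,\Lambda)$ is a vector $v\ne0$, taken to be even, such that
\[
e_{i,r}v=0,\qquad h(u)v=\lambda(u)v,\qquad H_{ab}(u)v=\Lambda_{ab}(u)v .
\]
By Theorem \ref{thm:iso}, each pair \eqref{hw} has a nonzero Verma module, with a unique irreducible quotient $L=L(\lambda,\Lambda)$.
Let $\mu\in\ag^*$ be the weight of $v\in L$. All weights of $L$ lie in $\mu-\Gamma$, and $L_\mu=\CC v$.
A vector of weight other than $\mu$ which is killed by all $e_{i,r}$ is zero.
In particular, the modules $L(\lambda,\Lambda)$ are pairwise non-isomorphic.
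Each weight space of $L$ has a definite parity, so $L$ is also irreducible as an ungraded module.

In a finite-dimensional module $\ag$ acts semisimply, and the commutative algebra $\Y^0$ has an eigenvector in a maximal weight space.
So every finite-dimensional irreducible module is some $L(\lambda,\Lambda)$.

\begin{thm}\label{thm:fd}
The module $L(\lambda,\Lambda)$ is finite-dimensional if and only if \eqref{crit} holds for monic polynomials $Q,S$
such that $S\Lambda$ and $S\det\Lambda$ are polynomial.
\end{thm}

We shall reduce this to the following classical result.
Here $\Y(\alg{sl}(2))$ is the algebra defined by \eqref{M1}--\eqref{M4} and their counterparts for $f$, for the index $0$ alone and with $\kappa_{00}=2$.

\begin{thm}[Tarasov, Drinfeld \cite{D}; see {\cite[Section 12.1]{CP}}]\label{thm:sl2}
The irreducible $\Y(\alg{sl}(2))$-module with highest weight $\lambda(u)$ is finite-dimensional if and only if
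$\lambda(u)=Q(u+\hf)/Q(u-\hf)$ for a monic polynomial $Q$.
\end{thm}

We need the highest weight of $L$ for the second system.
For rational $\Lambda$, let $\psi(u)$ be the monic least common denominator of $\det\Lambda(u)$ and the entries of $\Lambda(u)$.
Put $n=\deg\psi$.

\begin{prop}\label{prop:odd}
If $\dim L_{\mu-\beta_1}<\infty$, then $\Lambda$ is rational.
If $\Lambda$ is rational, then $\dim L_{\mu-m\beta_1}=\binom nm$ for $m\ge0$.
In that case a nonzero $\bar v\in L_{\mu-n\beta_1}$ is a highest vector for the system \eqref{sysB}, and $\bar h(u)\bar v=\bar\lambda(u)\bar v$ with
\begin{equation}\label{barl}
\bar\lambda(u)=\lambda(u)\,\frac{\psi(u+\hf)}{\psi(u-\hf)}\,\det\Lambda(u+\hf).
\end{equation}
\end{prop}

The proof rests on an identity in $\Y$. Let $\mathcal I$ be the left ideal generated by all $f_{a,r}$ with $a=1,2$.

\begin{lem}\label{lem:det}
We have $\bar h(u)\equiv\det H(u+\hf)\,h(u)$ modulo $\mathcal I$.
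\end{lem}

\begin{proof}
Put $\sE_a=\ad e_a$ and $\sF_a=\ad f_a$, so that $[\sE_a,\sF_b]=\delta_{ab}\ad h_*$.
In $\g$ we have $\bar e_0=\sE_2\sE_1e_0$ and $\bar f_0=\sF_1\sF_2f_0$.
The element $T_{h_*}$ is common to both systems and commutes with $e_a$. Moreover, $\beta_0(h_*)=\bar\beta_0(h_*)=-1$.
By \eqref{raise}, the element $X=\bar e_{0,r}$ therefore equals $\sE_2\sE_1e_{0,r}$.
Since $\sF_ae_{0,r}=0$, we find
\[
\sF_2X=-\sE_1e_{0,r},\qquad\sF_1X=\sE_2e_{0,r},\qquad\sF_2\sF_1X=-e_{0,r}.
\]
The Leibniz rule gives
\[
[X,\sF_1\sF_2f_0]=\sF_1\sF_2[X,f_0]-\sF_1[\sF_2X,f_0]+\sF_2[\sF_1X,f_0]-[\sF_2\sF_1X,f_0].
\]
As $\sE_af_0=0$, this says that
\begin{equation}\label{barh}
\bar h(u)=(\sF_1\sF_2\sE_2\sE_1+\sF_1\sE_1+\sF_2\sE_2+1)\,h(u).
\end{equation}

Put $A_a=\sum_re_{a,r}(u+\hf)^{-r-1}$ and $G=H(u+\hf)-1$.
By \eqref{exch} and \eqref{M5}, $\sE_ah(u)=A_ah(u)$ and $\sE_2\sE_1h(u)=-A_1A_2h(u)$.
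We also have $\sF_bA_a=G_{ab}$ and $\sF_cG_{ab}=0$.
The ideal $\mathcal I$ is stable under $\sF_b$, and by \eqref{exch} it contains the coefficients of $\sF_bh(u)$.
So modulo $\mathcal I$ the right side of \eqref{barh} is
\[
(G_{11}G_{22}-G_{12}G_{21}+G_{11}+G_{22}+1)\,h(u)=\det(1+G)\,h(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
For columns $p,q\in\CC[z]^2$, write $e(p)=\sum_ae_a(p_a)$ and $f(q)=\sum_af_a(q_a)$.
The space $L^{\rm top}=\bigoplus_mL_{\mu-m\beta_1}$ is generated from $v$ by the anticommuting operators $f(q)$, and it is killed by all $e_{0,r}$.
On it $H(u)$ acts as $\Lambda(u)$. So $[e(p),f(q)]$ acts as the scalar
\[
\langle p,q\rangle=\text{the coefficient of $u^{-1}$ in }p(u)^{\sf T}\Lambda(u)q(u).
\]
Hence $f(q)v=0$ if and only if $\langle p,q\rangle=0$ for all $p$, that is, if and only if $\Lambda q$ is polynomial. Thus
\[
L_{\mu-\beta_1}\cong W:=\CC[z]^2/\{q\mid\Lambda q\text{ is polynomial}\}.
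\]
If $\dim W<\infty$, some nonzero polynomial annihilates the $\CC[z]$-module $W$, and so $\Lambda$ is rational.

Let $\Lambda$ be rational. By the Smith normal form, $\Lambda=U_1\,{\rm diag}(g_1,g_2)\,U_2$ with $U_1,U_2\in{\rm GL}_2(\CC[u])$ and $g_2/g_1\in\CC[u]$.
Then $W\cong\CC[z]/(\psi_1)\oplus\CC[z]/(\psi_2)$, where $\psi_a$ is the monic denominator of $g_a$.
If $g_1,g_2$ have orders $m_1\le m_2$ at a point, then $\psi_1\psi_2$ has order $\max(0,-m_1,-m_1-m_2)$ there.
So $\psi_1\psi_2=\psi$, and $\psi$ is the characteristic polynomial of $z$ on $W$.

The map $\bigwedge W\to L^{\rm top}$, $q_1\wedge\dots\wedge q_m\mapsto f(q_1)\cdots f(q_m)v$, is well defined and onto.
The $e(p)$ correspond to the contractions with all elements of $W^*$.
Any nonzero element of $\bigwedge W$ can be contracted to $1$, so the map is bijective. This gives the dimensions.

The vector $\bar v$ spans $\bigwedge^nW$. It is killed by all $f_{a,r}$ and all $\bar e_{i,r}$ for reasons of weight.
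Its weight space is a line, so it is a highest vector for \eqref{sysB}. By \eqref{exch},
\[
h(u)\bar v=\lambda(u)\,{\det}_W\Bigl(\frac{u-z+\hf}{u-z-\hf}\Bigr)\bar v=\lambda(u)\frac{\psi(u+\hf)}{\psi(u-\hf)}\,\bar v .
\]
Now \eqref{barl} follows from Lemma \ref{lem:det}.
\end{proof}

The next lemma adapts a familiar argument for Yangians and quantum loop algebras; compare \cite[Chapter 12]{CP}.

\begin{lem}\label{lem:ws}
If $\lambda$ and $\Lambda$ are rational, then every weight space of $L$ is finite-dimensional.
\end{lem}

\begin{proof}
We prove three statements by induction on the height of $\mu-\nu$: that $\dim L_\nu<\infty$; that all $H_{ij}(u)$ act on $L_\nu$ by rational functions;
and that there is a polynomial $q_\nu\ne0$ with $f_i(p)L_\nu=0$ for all $i$ and all multiples $p$ of $q_\nu$.
We put $q_\nu=1$ if $L_\nu=0$.

The first two hold for $\nu=\mu$. For $\nu\neq\mu$ we have $L_\nu=\sum_kf_k(\CC[z])L_{\nu+\beta_k}$, which is finite-dimensional by induction.
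Rationality follows from \eqref{exch}, because modulo $q_{\nu+\beta_k}(z)$ the series $\gamma_{ik}(u-z)^{-1}$ is a polynomial in $z$ with coefficients rational in $u$.

For the third statement, let $q$ be a common denominator of the $H_{ij}(u)$ on $L_\nu$, and put $q_\nu=q\,q_{\nu+\beta_0}q_{\nu+\beta_1}$.
Let $p$ be a multiple of $q_\nu$. The bracket $[e_{j,s},f_i(p)]$ is the coefficient of $u^{-1}$ in $u^sp(u)H_{ji}(u)$, so it kills $L_\nu$.
So does $f_i(p)e_{j,s}$. Hence $f_i(p)L_\nu$ is killed by all $e_{j,s}$, and it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Both conditions force $\Lambda$ to be rational, so we assume this.
The space $N=\bigoplus_mL_{\mu-m\beta_0}$ is generated from $v$ by the $f_{0,r}$ and is killed by the $e_{a,r}$.
Therefore it is the irreducible $\Y(\alg{sl}(2))$-module with highest weight $\lambda(u)$.
Define $\bar N$ in the same way from $\bar v$ and the second system.
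The elements $(-1)^{r+1}\bar e_{0,r}$, $(-1)^r\bar f_{0,r}$ and the series $\bar h(-u)$ satisfy the relations of $\Y(\alg{sl}(2))$.
They make $\bar N$ the irreducible module with highest weight $\bar\lambda(-u)$.

We claim that $\dim L<\infty$ if and only if $N$ and $\bar N$ are finite-dimensional. Suppose that they are.
Then $\lambda$ is rational by Theorem \ref{thm:sl2}. Also $v$ is killed by a power of $f_0$, and $\bar v$ by a power of $\bar f_0$.
The algebra $\Y$ is generated by the finite-dimensional $\g$-modules $\g$ and $\Lc$, so $\ad f_0$ and $\ad\bar f_0$ are locally nilpotent on $\Y$.
Hence $f_0$ and $\bar f_0$ are locally nilpotent on $L=\Y v=\Y\bar v$. So are $e_0$ and $\bar e_0$, by weights.
The weights of $L$ are thus stable under the Weyl group of $\alg{sl}(2)\oplus\alg{sl}(2)$, which contains $-1$.
They lie in the finite set $(\mu-\Gamma)\cap(-\mu+\Gamma)$, and Lemma \ref{lem:ws} gives $\dim L<\infty$. The converse is clear.

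By Theorem \ref{thm:sl2}, $L$ is therefore finite-dimensional if and only if
\[
\lambda(u)=\frac{Q(u+\hf)}{Q(u-\hf)},\qquad\bar\lambda(u)=\frac{\bar Q(u-\hf)}{\bar Q(u+\hf)}
\]
for monic polynomials $Q,\bar Q$. By \eqref{barl}, this is \eqref{crit} with $S=\psi\bar Q$.
Finally, $\psi$ divides $S$ exactly when $S\Lambda$ and $S\det\Lambda$ are polynomial.
\end{proof}

\begin{remark}\label{rem:triple}
The polynomials $Q,S$ are unique. Put $M=S\Lambda$.
The finite-dimensional irreducible modules then correspond bijectively to the \emph{triples} $(Q,S,M)$ of the following kind.
The polynomials $Q,S$ are monic, $M$ is a monic $2\times2$ matrix polynomial of the same degree as $S$, and
\begin{equation}\label{triple}
S^\vee(u):=\frac{Q(u-1)S(u-1)}{Q(u)}\ \text{ is a polynomial},\qquad\det M=S\,S^\vee .
\end{equation}
Comparing the coefficients of $u^{-1}$ in \eqref{crit} with \eqref{H0}, we find that $v$ and $\bar v$ have weights
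\begin{equation}\label{wts}
\mu=(\deg Q)\,\ve+(\deg S)\,\delta,\qquad\bar\mu=(\deg Q+n)\,\ve+(\deg S-n)\,\delta .
\end{equation}
\end{remark}

\section{Tensor products and the center}\label{sec:tens}

\subsection{The center of the Yangian}

Highest weights multiply as matrices.

\begin{lem}\label{lem:mult}
In $L(\lambda,\Lambda)\ot L(\lambda',\Lambda')$, the product $v\ot v'$ of the highest vectors is a highest vector of weight $(\lambda\lambda',\Lambda\Lambda')$.
\end{lem}

\begin{proof}
Let $\Y[\nu]$ denote the weight spaces of $\Y$, and put $\mathcal N=\bigoplus_{0\ne\nu\in\Gamma}\Y[-\nu]\ot\Y[\beta_i+\nu]$. We claim that
\begin{equation}\label{De}
\Delta(e_{i,r})\equiv e_{i,r}\ot1+\sum_j\sum_{s=0}^rH_{ij,r-1-s}\ot e_{j,s}\pmod{\mathcal N}.
\end{equation}
This is clear for $r=0$. To pass to $r+1$, apply $\ad\Delta(T_h)$ with $\beta_i(h)=1$, which preserves $\mathcal N$.
The part $T_h\ot1+1\ot T_h$ yields all the required terms except $\sum_jH_{ij,r}\ot e_j$.
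The bracket of $\di T_h$ with the double sum lies in $\mathcal N$.
Its bracket with $e_{i,r}\ot1$ is $\sum\beta_y(h)[e_{i,r},y^*]\ot y$, summed over positive $y$.
Here the non-simple roots contribute to $\mathcal N$, and the simple roots give the missing term. This proves \eqref{De}.

Now apply \eqref{De} to $f_j(v\ot v')=f_jv\ot v'+v\ot f_jv'$, which is killed by $\mathcal N$.
We get $H_{ij}(u)(v\ot v')=\sum_kH_{ik}(u)v\ot H_{kj}(u)v'$.
\end{proof}

\begin{prop}\label{prop:center}
The center $\mathcal Z$ of $\Y$ and its coproduct are as described in part {\rm(2)} of the Main Theorem.
\end{prop}

\begin{proof}
By \eqref{M1} and \eqref{exch}, the ratios $H_{11}(u)^{-1}H_{ab}(u)$ are central. Hence so are the entries of $Z(u)$.
By \eqref{H0}, the coefficients of $u^{-r-1}$ in $Z_{11},Z_{12},Z_{21}$ have symbols $C_0t^r,P_0^-t^r,P_0^+t^r$.
So they generate a polynomial algebra $\mathcal Z'$ with $\gr\mathcal Z'=\U(\z[t])$.

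The invariants of $\g[t]$ in $\U(\g[t])^{\ot m}$ are $\U(\z[t])^{\ot m}$.
We adapt the usual argument for current algebras \cite[Section 1.7]{Mbook}.
By symmetrization we may work in the supersymmetric algebra of $m$ copies of $\g[t]$. Let $\{y_\alpha\}$ be a basis of $\g$.
Let $F$ be an invariant involving only variables $y_\alpha t^r$ with $r<n$, and apply $\ad(xt^n)$ to it.
The new variables do not occur in $F$. So for each copy and each $r$ we get
$\sum_\alpha[x,y_\alpha]\ot\partial F/\partial(y_\alpha t^r)=0$ for all $x\in\g$.
This means that $F$ depends only on the variables in $\z[t]$.

For $m=1$ we obtain $\gr\mathcal Z\subset\gr\mathcal Z'$, and so $\mathcal Z=\mathcal Z'$.
For $m=2$ we see in the same way that the centralizer of $\Delta(\Y)$ is $\mathcal Z\ot\mathcal Z$.
Hence $\Delta(\mathcal Z)\subset\mathcal Z\ot\mathcal Z$.
Every character of $\mathcal Z$ occurs in some $L(\lambda,\Lambda)$.
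So the formula for $\Delta(Z_{ab}(u))$ can be checked on the vectors $v\ot v'$, where it follows from Lemma \ref{lem:mult}.
\end{proof}

Thus $\mathcal Z$ is the Hopf algebra of functions on the group of matrices in ${\rm SL}_2(\CC[[u^{-1}]])$ with constant term $1$.

\subsection{Fundamental representations}

We call the modules $V(\pi,c)$ \emph{fundamental}. They correspond to the triples $(1,u-c,u-c-\pi)$.

\begin{thm}\label{thm:tens}
Every finite-dimensional irreducible $\Y$-module is a subquotient of a tensor product of fundamental modules.
\end{thm}

For a simple Lie algebra, such a statement follows by factoring the Drinfeld polynomials \cite{D,CP}.
A matrix polynomial need not have the required factorization, and we need two lemmas to get around this.

\begin{lem}\label{lem:fund}
The module $V(\pi,c)$ has the weights $\pm\ve,\pm\delta$, each with multiplicity one, and it is irreducible over $\g$.
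Its dual and its twist by $\rho$ are fundamental.
\end{lem}

\begin{proof}
By \eqref{wts}, $\mu=\delta$. The weights lie in $(\delta-\Gamma)\cap(-\delta+\Gamma)=\{\pm\delta,\pm\ve,\pm(2\ve-\delta)\}$.
Here $n=1$, so by Proposition \ref{prop:odd} the weights $\delta,\ve,2\ve-\delta$ have multiplicities $1,1,0$.
The same holds for their negatives.
The two copies of $\alg{sl}(2)$ link $\ve$ with $-\ve$ and $\delta$ with $-\delta$.
The equation $\sum_ae_af_av=2h_*v=-v$ links $\delta$ with $\ve$ in both directions. So the module is irreducible over $\g$.

The dual and the twist are irreducible with the same weights. By \eqref{wts} they have $Q=1$ and $S=u-c'$ for some $c'$.
Writing $M=u-c'-\pi'$, we get $\tr\pi'=1$ and $\det\pi'=0$ from \eqref{triple}. So $\pi'$ is an idempotent of rank one.
\end{proof}

\begin{lem}\label{lem:gen}
Let $L$ be finite-dimensional and irreducible, and fix $\pi$. Then $L\ot V(\pi,c)$ is irreducible when $|c|$ is large.
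\end{lem}

\begin{proof}
The automorphism $\exp(c\,d)$ fixes $\g$ and sends $T_h$ to $T_h+ch$. By \eqref{higher} it sends $H_{ij}(u)$ to $H_{ij}(u-c)$.
So $V(\pi,c)$ is the twist of $V=V(\pi,0)$ by this automorphism.
Let $\mathcal A_c\subset\End(L\ot V)$ be the image of $\Y$ acting on $L\ot V(\pi,c)$.

Choose $h\in\ag$ with four distinct eigenvalues $\eta_1,\dots,\eta_4$ on $V$. No root vanishes on $h$, so $\g$ and $T_h$ generate $\Y$.
On $L\ot V(\pi,c)$ the element $T_h$ acts as $c(1\ot h)+B$, with $B$ independent of $c$.
Let $\Pi_m$ be the projection onto the $\eta_m$-eigenspace of $1\ot h$.
Let $\Pi_m(c)\in\mathcal A_c$ be the spectral projection of $1\ot h+B/c$ for the eigenvalues near $\eta_m$.
Then $\Pi_m(c)=\Pi_m+O(c^{-1})$, and hence $\Pi_m(c)(1\ot h-\eta_m)\Pi_m(c)=O(c^{-2})$. Therefore
\[
\mathcal A_c\ni\Pi_m(c)\bigl(c(1\ot h)+B-c\eta_m\bigr)\Pi_m(c)\longrightarrow\Pi_mB\Pi_m\qquad(c\to\infty).
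\]
For a finite family of matrices, generating the full matrix algebra is an open condition.
So it suffices to show that $\Delta(\g)$, the $\Pi_m$ and the $\Pi_mB\Pi_m$ generate $\End(L\ot V)$.

The algebra they generate contains $[1\ot h,\Delta x]=1\ot[h,x]$ for $x\in\g$. So it contains $1\ot\g$ and $\g\ot1$.
It contains $1\ot T_h$, which is a combination of the $\Pi_m$.
By \eqref{dT}, $\sum_m\Pi_mB\Pi_m=T_h\ot1+1\ot T_h$, so it also contains $T_h\ot1$.
By Burnside's theorem it contains $\End L\ot1$ and $1\ot\End V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tens}]
Let $\Cc$ be the class of irreducible subquotients of tensor products of fundamental modules.
It is closed under taking composition factors of tensor products.
By Theorem \ref{thm:Mat} and Lemma \ref{lem:fund}, it is closed under twisting by $\rho$.
For $m\ge1$ and $\zeta\in\CC$, let $K(\pi,\zeta,m)$ be the module with the triple
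\[
(Q_0,\ u-\zeta,\ u-\zeta-m\pi),\qquad Q_0=\prod_{s=1}^{m-1}(u-\zeta-s).
\]
For $m=1$ it is fundamental.

Let $L$ have the triple $(Q,S,M)$. We prove $L\in\Cc$ by induction on $\deg S$, assuming for now that the modules $K$ which occur belong to $\Cc$.
If $S=1$, then $L$ is trivial. Otherwise, let $\zeta$ be a root of $S$.
By \eqref{triple}, if $x$ is a root of $QS$, then $x+1$ is a root of $Q$ or of $S^\vee$.
So there is a least $m\ge1$ with $S^\vee(\zeta+m)=0$, and $Q_0$ divides $Q$.
Since $\det M=SS^\vee$, we can choose nonzero vectors $\xi\in\ker M(\zeta)$ and $\xi'\in\ker M(\zeta+m)$.

\medskip\noindent{\bf Case 1: $\xi$ and $\xi'$ are independent.}
Let $\pi$ be the idempotent with kernel $\CC\xi$ and image $\CC\xi'$. Divide $M$ on the right by $u-\zeta-m\pi$.
The remainder is a constant matrix which kills $\xi$ and $\xi'$. So $M=M_1\cdot(u-\zeta-m\pi)$.
The triple $(Q/Q_0,\,S/(u-\zeta),\,M_1)$ satisfies \eqref{triple}, with $S^\vee/(u-\zeta-m)$ in place of $S^\vee$.
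Its module $L_1$ lies in $\Cc$ by induction.
By Lemma \ref{lem:mult}, $L$ is a composition factor of $L_1\ot K(\pi,\zeta,m)$. Hence $L\in\Cc$.

\medskip\noindent{\bf Case 2: $\xi'$ is a multiple of $\xi$.}
We move an auxiliary factor through $M$, as in the dressing action of rational loops \cite{TU}.
Choose $\pi$ so that $\xi$ is not one of its eigenvectors, and let $|c|$ be large.
Since $M$ is monic, $M(c)\im\pi$ and $M(c+1)\ker\pi$ are distinct lines.
Let $\pi'$ be the idempotent with the first as image and the second as kernel. Put
\[
\tilde M(u)=(u-c-\pi')^{-1}M(u)(u-c-\pi),\qquad\text{where}\quad(u-c-\pi')^{-1}=\frac{1-\pi'}{u-c}+\frac{\pi'}{u-c-1}.
\]
Both residues of $\tilde M$ vanish. So $\tilde M$ is a monic polynomial with $\det\tilde M=\det M$, and $(Q,S,\tilde M)$ is a triple.
Let $\tilde L$ be its module. For $x=\zeta$ and $x=\zeta+m$, the matrix $\tilde M(x)$ kills
\[
(x-c-\pi)^{-1}\xi=\frac{(1-\pi)\xi}{x-c}+\frac{\pi\xi}{x-c-1}.
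\]
These two vectors are independent, so $\tilde L\in\Cc$ by Case 1.

By Lemma \ref{lem:gen}, $L\ot V(\pi,c)$ is irreducible.
By Lemma \ref{lem:mult} and the equation $M\cdot(u-c-\pi)=(u-c-\pi')\tilde M$, it is a composition factor of $V(\pi',c)\ot\tilde L$.
So it lies in $\Cc$. Finally, $L$ embeds in $L\ot V(\pi,c)\ot V(\pi,c)^*$, and the dual is fundamental. Hence $L\in\Cc$.

\medskip
It remains to remove the assumption on the modules $K$.
If $Q=1$, then $m=1$ at every step of the induction. So all modules with $Q=1$ lie in $\Cc$ unconditionally.
The module $K(\pi,\zeta,m)$ has $n=1$, so $\bar\mu=m\ve$ by \eqref{wts}.
Twisting by $\rho$ exchanges $\ve$ with $-\delta$.
As the set of weights is stable under $-1$, the effect on this set is to exchange $\ve$ with $\delta$, which exchanges the two systems of simple roots.
So the twist of $K(\pi,\zeta,m)$ has $\mu=m\delta$, that is, $Q=1$. It lies in $\Cc$, and hence so does $K(\pi,\zeta,m)$.
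\end{proof}

Theorems \ref{thm:pbw}, \ref{thm:iso}, \ref{thm:fd}, \ref{thm:tens}, Proposition \ref{prop:center} and Lemma \ref{lem:fund} together prove the Main Theorem.

\begin{remark}
The central extension is essential in Theorem \ref{thm:tens}, even for diagonal $\Lambda$.
For any $c\in\CC$, take $Q=1$, $S=u(u-c)$ and
\[
\Lambda(u)={\rm diag}\Bigl(\frac{u-c-1}{u},\ \frac{u-1}{u-c}\Bigr).
\]
This gives a finite-dimensional module on which $C_0=-c$.
On $V(\pi,c')$ the elements $P_0^\pm$ both vanish only if $\pi$ is diagonal, and then $C_0=\pm\hf$.
So for $2c\notin\ZZ$, any tensor product of fundamental modules having this module as a subquotient has a factor on which $P_0^+$ or $P_0^-$ is nonzero.
\end{remark}

\appendix

\section{A presentation in the generators of the first realization}\label{app}

By the proof of Lemma \ref{lem:inj}, for each $x\in\g$ there is a unique $J(x)\in\Lc$ such that $\sigma(J(x))=x$ and $\di J(x)$ is skew.
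The map $J$ is $\g$-equivariant, and $\Lc=J(\g)\oplus\Sc$. By \eqref{cop1},
\[
J(h)=\tilde h+q(h),\qquad q(h)=\tfrac14\sum_{y=E_{ij},\ i>j}\beta_y(h)\{y^*,y\}\qquad(h\in\ag).
\]
These are generators of the kind used in Drinfeld's first realization; compare \cite{B3} and \cite[Appendix A]{M}.
The finite presentation in \cite{M} has relations of degree three. The following one stops at degree two.

\begin{prop}
The Yangian $\Y$ is generated by $\U(\g)$ and elements $J(x)$, linear in $x\in\g$, subject only to the relations
\[
[x,J(y)]=J([x,y]),\qquad[J(\z),J(\g)]=0,\qquad[J(h_{1,0})-q(h_{1,0}),\,J(h_{3,0})-q(h_{3,0})]=0 .
\]
\end{prop}

\begin{proof}
By \eqref{cop2} and Lemma \ref{lem:inj}, the elements of $\Lc$ with $\di y\in\z\ot\z$ form the space $J(\z)+\z\z$.
In particular $J(\z)$ is central, and the three relations hold in $\Y$.
Let $\hat\Y$ be the algebra they define, with its natural map to $\Y$.
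The inclusion $\Lc\subset\Y$ lifts to a map of $\g$-modules $\Lc=J(\g)\oplus\Sc\to\hat\Y$.

Now \eqref{o1}--\eqref{o4} are identities in the $\g$-module $\Lc$, and the term in \eqref{o2} lies in $J(\z)+\z\z$, which is central in $\hat\Y$.
So they hold in $\hat\Y$. The proof of \eqref{o5} uses only such identities and $[\tilde h_{1,1},\tilde h_{3,1}]=0$, which is the third relation.
Steps 1--4 in the proof of Theorem \ref{thm:iso} therefore give a homomorphism $\Y_M(\g)\to\hat\Y$.

Its image contains $\U(\g)$ and $e_{0,1}$. Since $\Sc$ and $e_{0,1}$ generate the $\g$-module $\Lc$, the homomorphism is onto.
Its composite with $\hat\Y\to\Y$ is an isomorphism, so both maps are isomorphisms.
\end{proof}

We have not compared these relations with the cubic relations of \cite{B3}, nor with the RTT relations of \cite{BdL}.

\end{document}
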